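# Infinite-Dimensional Fisher Markets in Almost-Linear Time and Exact Fair Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibria of Fisher markets with a continuum of items yield divisions that are both fair and efficient. For piecewise linear valuations on an interval, Gao and Kroer (2020) approximate such a division in polynomial time with the ellipsoid method. We strengthen their theorem in running time, accuracy and scope. For piecewise polynomial valuations of bounded degree with $N$ pieces in total, we compute an $\epsilon$-equilibrium deterministically in time $N^{1+o(1)}$, up to a polynomial in the bit length and $\log(1/\epsilon)$. We then give a polynomial-time algorithm whose output is *exactly* Pareto optimal, envy-free and proportional. Under piecewise linear valuations all its cut points are rational, although those of the equilibrium need not be. For higher degrees the cut points are algebraic of bounded degree, and we show that rational ones cannot suffice. Finally, we extend the exact algorithm to piecewise affine valuations in any fixed dimension.

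## 1. Introduction

In a Fisher market, buyers spend fixed budgets on divisible items. A market equilibrium (ME) is a system of prices together with an allocation in which everything is sold and each buyer holds a best affordable bundle. With equal budgets, the allocation is envy-free and Pareto optimal. For finitely many items and linear utilities it solves the convex program of Eisenberg and Gale (1959), and it can be found exactly in polynomial time (Devanur et al. 2008).

When the items form a continuum, we are in the setting of cake cutting, where Weller (1985) proved that envy-free and Pareto optimal divisions exist. Gao and Kroer (2020) developed the Eisenberg-Gale theory for this setting. Their main algorithmic theorem (§4.4 of their paper) concerns $n$ buyers whose valuations are linear on each of $K$ common segments of $[0,1]$. It finds a division that gives every buyer its equilibrium utility up to an error $\epsilon$. Up to logarithmic factors, the stated cost is $n^4K$ arithmetic operations, and the accompanying proof derives $(nK)^4$.

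That theorem leaves three questions. The first is whether the running time can be brought close to the input size. The second is whether fairness and efficiency can be made exact. More precision does not settle this, since the equilibrium is generally irrational and an arbitrarily small error can destroy either property. The third, raised by Gao and Kroer, is whether richer valuations and multidimensional item spaces are tractable. We answer the first two positively, and the third for bounded degree and for fixed dimension.

### 1.1 Summary of contributions

**Equilibria in almost-linear time.** For piecewise polynomial valuations we reduce high-accuracy equilibrium computation to logarithmically many minimum-cost flow problems of nearly linear size. Buyers may have their own breakpoints, so our size parameter $N$ is at most $nK$ and can be as small as $O(\sqrt{nK})$.

**Exact fair division.** We compute in polynomial time a division that is Pareto optimal, envy-free and proportional with no error. To our knowledge, this was previously available for piecewise constant valuations but not for piecewise linear ones. In the piecewise linear case we obtain rational cut points, whose existence also appears to be new.

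**Multidimensional item spaces.** In fixed dimension and under piecewise affine valuations, we obtain the same exact guarantees with bundles that are unions of rational simplices.

### 1.2 Related work

**Market equilibrium computation.** For finitely many items, the program of Shmyrev (2009) is a flow problem with convex costs, a class for which Chen et al. (2022) give almost-linear-time algorithms. A continuum of items supplies no finite network to start from. Jiang et al. (2026) solve convex generalized flow in randomized time $\tilde O(|V|\sqrt{|E|}+|E|)$. The reformulation of Gao and Kroer has the shape of such a problem with $\Theta(nK)$ vertices and arcs, so that route, if its hypotheses are met, would give $(nK)^{3/2}$ for piecewise linear valuations.

The method closest to ours is the scaling algorithm of Agarwal et al. (2024) for semi-discrete optimal transport. It discretizes the continuum by rounded reduced costs, solves the discrete problem and updates the dual variables. It uses $\Theta(n)$ cost levels and takes time $n^{O(d)}$ per round in dimension $d$. We keep this outline, but use geometrically spaced levels and factor the costs through a tree. Turning constant-factor solutions of residual problems into accurate solutions is also a known theme (Adil et al. 2019, Zuzic 2021).

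**Fair division.** Aziz and Ye (2014) obtain exact envy-freeness and Pareto optimality for piecewise constant valuations. Barman and Rathi (2020) obtain both to arbitrary precision under monotone likelihood ratios. Exact envy-freeness without efficiency is known for piecewise linear valuations (Chen et al. 2013, Kurokawa et al. 2013), and recently for general valuations with polynomially many queries (Mackenzie and Suzuki 2026, Aziz 2026). Cohler et al. (2011) and Barman and Rathi (2020) exhibit irrational cuts for welfare-maximizing or connected divisions.

Our exact algorithm borrows several ideas. Slightly unequal budgets were used by Budish (2011) for indivisible items. Ordering buyers by who can take items from whom is inspired by the balanced flows of Devanur et al. (2008). Recovering prices from a forest of ties is standard (e.g., Orlin 2010). Cutting a linear density symmetrically about a midpoint appears in Chen et al. (2013).

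## 2. Fisher Markets with Piecewise Polynomial Valuations

**Input.** The item space is $\Theta=[0,1]$. For a function $v\ge0$ we write $v(A)=\int_A v$, and null sets are ignored throughout. There are $n\ge2$ buyers with budgets $B_i>0$ and valuations $v_i\ge0$, where $v_i(\Theta)>0$. Each $v_i$ is piecewise polynomial of degree at most a constant $D\ge1$, and the valuations have $N$ pieces in total. All breakpoints, coefficients and budgets are rationals of at most $L$ bits, where $L\ge\log_2N$. Running times count bit operations on a random-access machine, and $\log$ is the natural logarithm.

The breakpoints of all buyers cut $\Theta$ into at most $N$ *segments*. Buyers $i,j$ are *parallel* on a segment if $v_i=rv_j\not\equiv0$ there for a constant $r>0$, which we call a *ratio*.

After scaling by powers of two, we may assume $v_i\le1$ and $\|B\|_1\le1$. We fix a power of two $\Lambda=2^{O(L)}$ such that
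$$\Lambda\ge\max\{N,16\},\qquad v_i(\Theta)\ge1/\Lambda,\qquad B_i\ge1/\Lambda,$$
and such that every ratio has numerator and denominator at most $\Lambda$.

**Divisions and equilibria.** A *division* $X=(X_1,\dots,X_n)$ is a measurable partition of $\Theta$. It is *envy-free* if $v_i(X_i)/B_i\ge v_i(X_j)/B_j$ for all $i,j$, and *proportional* if $v_i(X_i)\ge B_iv_i(\Theta)/\|B\|_1$ for all $i$. Equal budgets give the usual notions. It is *Pareto optimal* if no allocation, even a fractional one, is as good for every buyer and better for some buyer.

The feasible utility vectors form a compact convex set, and the equilibrium utility vector $u^*$ maximizes $\sum_iB_i\log u_i$ over it (Gao and Kroer 2020, §3). Put $\beta_i^*=B_i/u_i^*$.

For $\beta\in\mathbb R^n_{++}$ let $p_\beta=\max_i\beta_iv_i$. We call $(\beta,X)$ an *$\epsilon$-equilibrium* if
$$(1-\epsilon)B_i\le\beta_iv_i(X_i)\le p_\beta(X_i)\le(1+\epsilon)B_i\qquad\text{for all } i.$$
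The middle inequality always holds. We say that $\beta$ *supports* $X$ if $\beta_iv_i=p_\beta$ on $X_i$ for all $i$.

**Lemma 1.**

(a) *If $\beta$ supports $X$, then $X$ is Pareto optimal and $(X,p_\beta)$ is a ME for the budgets $p_\beta(X_i)$.*

(b) *If $(\beta,X)$ is an $\epsilon$-equilibrium with $\epsilon\le1/2$, then for all $i$,*
$$|\log(v_i(X_i)/u_i^*)|\le2\sqrt{\epsilon\Lambda},\qquad|\log(\beta_i/\beta_i^*)|\le4\sqrt{\epsilon\Lambda}.$$

By part (b), an $\epsilon^2/(4\Lambda)$-equilibrium meets the guarantee $v_i(X_i)\ge u_i^*-\epsilon$ of Gao and Kroer.

**Tools.** We use two published results.

**Fact 1** (van den Brand et al. 2023, Theorem 1.1). *A minimum-cost flow in a network with $m$ arcs, integer demands and capacities bounded by $U$, and integer costs bounded by $U'$ in absolute value can be computed deterministically in time $m^{1+o(1)}\log U\log U'$.*

**Fact 2** (Sharir and Agarwal 1995). *For fixed $D$, the upper envelope of $m\ge2$ polynomials of degree at most $D$, each defined on its own interval, has $O(m\log m)$ pieces.*

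Fact 2 is a weak form of the bound for Davenport-Schinzel sequences of order $D+2$, with ties broken by index. We also use that real roots of rational polynomials can be isolated, compared and approximated in polynomial time. We never need the exact sign of a long sum of such roots.

## 3. Approximate Equilibria and Exact Fairness

The next theorem collects our results for the interval. Sections 4 and 5 break it into lemmas, and the Technical Appendix contains the proofs.

**Theorem 1.** *Fix $D$, and let $0<\epsilon\le1/2$. There are deterministic algorithms with the following guarantees.*

(a) *An $\epsilon$-equilibrium with rational $\beta$ and rational cut points is computed in time $N^{1+o(1)}(L+\log(1/\epsilon))^{O(1)}$.*

(b) *A division that is exactly Pareto optimal, envy-free and proportional for the budgets $B$ is computed in time polynomial in $N$, $L$ and $\log(1/\epsilon)$. Each bundle is a finite union of intervals. The division is an exact equilibrium allocation for some budgets in $[(1-\epsilon)B_i,(1+\epsilon)B_i]$.*

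(c) *The cut points in* (b) *are rational if $D=1$. In general they are algebraic of degree at most $D(D+1)$.*

In (b), $\epsilon$ controls only the distance to the equilibrium, so one may take $\epsilon=1/2$ if only fairness and efficiency matter. Two examples show the limits of rational cuts. Both have two buyers with equal budgets and $v_1=1$.

**Example 1 (The budgets must move).** Let $v_2(\theta)=\theta$. In a ME, buyer 1 receives $[0,a]$, where $\beta_1=\beta_2a$ and $\beta_1a=\beta_2(1-a^2)/2$. Hence $a=1/\sqrt3$, and no division with rational cuts is an equilibrium for the given budgets.

**Example 2 (Rational cuts fail for $D=2$).** Let $v_2=\theta^2$ on $[0,\frac12]$ and $v_2=2(\theta-\frac12)^2$ on $[\frac12,1]$, so that $v_2(\Theta)=1/8$. Swapping sets of equal length shows that a Pareto optimal division has $X_1=\{v_2<t\}$ for some $t$. If $t\ge1/4$, buyer 2 gets at most $(1-2^{-3/2})/12<1/16$ and is envious. Thus envy-freeness forces $0<t<1/4$. Then $\sqrt t$ and $\frac12+\sqrt{t/2}$ are both cut points, and one of them is irrational.

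## 4. Equilibrium Computation in Almost-Linear Time

We minimize the dual Eisenberg-Gale objective of Gao and Kroer,
$$f(\beta)=p_\beta(\Theta)-\sum_iB_i\log\beta_i,$$
over the box $\mathcal B=[1/\Lambda,\Lambda^2]^n$. Let $\Delta(\beta)=f(\beta)-\min_{\mathcal B}f$ and $\ell=L+\log(1/\epsilon)$. We may assume that the budgets are dyadic with $O(\ell)$ bits: round them down by a relative amount of at most $\epsilon/2$, halve $\epsilon$ and double $\Lambda$.

### 4.1 A compact network for the reduced costs

**A rounded logarithm.** Let $\tau$ be the largest power of four with $56\Lambda^3\sqrt\tau\le\epsilon$. Let $H=2^J\tau$ be the smallest power of two with $H\ge6\log\Lambda$. For $k=0,\dots,J$, choose dyadic numbers $r_k^\pm$ of $O(\ell)$ bits with $2^k\tau\le\pm\log r_k^\pm<2^{k+1}\tau$.

Define $\chi(r)=2^k\tau$ for the largest $k$ with $r\ge r_k^+$, and $\chi(r)=-2^k\tau$ for the largest $k$ with $r\le r_k^-$. If no such $k$ exists, set $\chi(r)=0$. Then $\chi$ is nondecreasing, has $O(\ell)$ steps, never has the opposite sign to $\log r$, and satisfies
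$$|\chi(r)|\le\min\{|\log r|,H\}\le4|\chi(r)|+2\tau.\tag{1}$$

**Factoring through a tree.** Fix $\beta\in\mathcal B$ and write $p=p_\beta$. The reduced cost of giving $\theta$ to buyer $i$ is $\log(p/\beta_iv_i)$. Rounding these $n$ functions separately can create quadratically many steps, so we first split them into shared terms.

Place the buyers at the leaves of a balanced binary tree, whose depth is at most $H$. For a node $\nu$, let $p_\nu$ be the maximum of $\beta_iv_i$ over the buyers below $\nu$. For a child $\nu'$ of $\nu$, let $\rho_{\nu'}=p_{\nu'}/p_\nu\in[0,1]$, with $0/0=1$. Summing over the non-root nodes on the path to leaf $i$, define
$$g_i=-\sum\log\rho_{\nu},\qquad\hat g_i=-\sum\chi(\rho_{\nu}).$$
Then $\beta_iv_i=e^{-g_i}p$ and $\min_ig_i=0$ at every point. All summands have the same sign, so (1) gives
$$0\le\hat g_i\le g_i,\qquad\min\{g_i,H\}\le4\hat g_i+2H\tau.\tag{2}$$

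Give each leaf the trivial partition $\{\Theta\}$. Give each internal node $\nu$ the interval partition $\Pi_\nu$ generated by the partitions of its two children $\nu'$ and the jumps of their functions $\chi(\rho_{\nu'})$. At the root, also cut at the breakpoints of $p$. We call the intervals of the root partition *cells*. Each $\hat g_i$ takes a constant value $\hat g_i(a)$ on each cell $a$.

**The flow problem.** Choose dyadic numbers $m_a>p(a)$ with $\sum_a(m_a-p(a))\le\tau e^{-H}$. Let
$$c_a(q)=\int_{m_a}^q\chi(t/m_a)\,dt,$$
a nonnegative, convex, piecewise linear function. We solve the following rounded, residual version of Shmyrev's program:
$$\Gamma=\min_{x\ge0}\Big\{\sum_ac_a(q_a)+\sum_{a,i}\hat g_i(a)x_{ai}\ :\ q_a=\sum_ix_{ai},\ \ \sum_ax_{ai}=B_i\Big\}.\tag{3}$$

**Lemma 2.** *Let $\beta\in\mathcal B$ have dyadic entries of $O(\ell)$ bits. In time $N^{1+o(1)}\ell^{O(1)}$ we can compute the cells, an optimal solution $x$ of* (3) *with $N\ell^{O(1)}$ nonzero entries, and numbers $h_a$ and $z_i\in[-H,H+H^2]$ such that:*

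- *$z_i\le h_a+\hat g_i(a)$ for all $a,i$, with equality if $x_{ai}>0$;*
- *$q_a$ minimizes $c_a(q)-h_aq$ over $q\ge0$.*

### 4.2 Geometric convergence

Because all costs were rounded toward zero, the step $z$ decreases $f$ by essentially $\Gamma$. Because they were rounded by at most a factor of four, $\Gamma$ is essentially at least a quarter of the remaining gap. Write $\beta e^z=(\beta_ie^{z_i})_i$.

**Lemma 3.** *We have* (a) $f(\beta e^z)\le f(\beta)-\Gamma+\tau$ *and* (b) $\Delta(\beta)\le4\Gamma+3\Lambda^2\tau$.

**Lemma 4.** *If $\Gamma\le6\Lambda^2\tau$, then from $x$ we can construct, in time $N\ell^{O(1)}$, a division $X$ with rational cut points such that $(\beta,X)$ is an $\epsilon$-equilibrium.*

**Algorithm 1 (Approximate equilibrium).**

1. Set $\beta=(1,\dots,1)$.
2. Repeat $\lceil4\log(1/\tau)\rceil$ times: compute $z$ by Lemma 2, and replace each $\beta_i$ by $\max\{\beta_ie^{z_i},1/\Lambda\}$, rounded up by at most $\tau$ to a multiple of $\tau/2$.
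3. Solve (3) once more, and return $\beta$ with the division from Lemma 4.

## 5. Exact Fair Division

### 5.1 Exact Pareto optimality

Near-ties between buyers who are not parallel are confined to a small set. Let $Z(\beta,\eta)$ be the set of $\theta$ at which some two buyers $i,j$, not parallel on the segment containing $\theta$, have positive valuations and satisfy $|\log(\beta_iv_i(\theta)/\beta_jv_j(\theta))|\le\eta$.

**Lemma 5.**

(a) *There is an explicit $C=2^{O(L)}$, $C\ge1$, such that $p_\beta(Z(\beta,\eta))\le C\eta^{1/D}$ whenever $p_\beta(\Theta)\le2$ and $\eta\le1$.*

(b) *A product $P$ of at most $n$ ratios with $|\log P|<\Lambda^{-n}$ equals $1$.*

We use this to turn the remaining near-ties into exact ties.

**Lemma 6.** *For any positive rational budgets of total at most $1$ and any $0<\delta\le1/2$, a $\delta$-equilibrium $(\beta,X)$ in which $\beta$ is rational and supports $X$ can be computed in time polynomial in the input size and $\log(1/\delta)$. Its cut points are algebraic of degree at most $D$.*

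### 5.2 Removing envy

In a supported division, buyer $i$ cannot envy $j$ if it spends at least as much as $j$ relative to its budget. Moreover, $i$ can come close to envying $j$ only if it almost wins much of $j$'s bundle. We record such pairs in a directed graph. Between strongly connected components, we tilt the budgets in favor of the potentially envious buyer. Within a component, we make relative spending exactly equal.

Set $w_0=1/(4\Lambda)$, $w_1=w_0/(4n^2)$ and $w_2=w_1/(4n^2)$. Let $\eta$ be the largest power of two with
$$\eta\le\epsilon,\qquad4n\eta\le w_1,\qquad3n\eta<\Lambda^{-n},\qquad C(2\eta)^{1/D}\le w_2/2.\tag{4}$$
Put $\zeta=\eta^2/(2^{11}n\Lambda)$ and $\delta=\zeta/2$. These numbers have $O(nL+\log(1/\epsilon))$ bits, and they satisfy $2n\zeta\le\eta/8$ and $2n\delta\le w_2/8$.

**Algorithm 2 (Exact fair division).**

1. Compute a supported $\delta$-equilibrium $(\beta^\circ,X^\circ)$ for $B$. Put $p^\circ=p_{\beta^\circ}$ and $W_i=\{\beta_i^\circ v_i\ge(1-\eta)p^\circ\}$. For a division $Y$, let $\mathcal G(Y,w)$ be the graph with an arc $i\to j$ whenever $i\ne j$ and $p^\circ(W_i\cap Y_j)\ge w$.
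2. Find a graph $G^\circ$ with $\mathcal G(X^\circ,2w_1)\subseteq G^\circ\subseteq\mathcal G(X^\circ,w_1)$. Call its strongly connected components *classes*. Let $k_j$ be the number of buyers that can reach $j$ in $G^\circ$, including $j$.
3. Compute a supported $\delta$-equilibrium $(\beta,X)$ for the budgets $B_j'=(1-\zeta k_j)B_j$. Put $p=p_\beta$.
4. Find a graph $G$ with $\mathcal G(X,2w_2)\subseteq G\subseteq\mathcal G(X,w_2)$.
5. Equalize relative spending within each class as in Lemma 9, and return the resulting division $\hat X$.

The slack in Steps 2 and 4 means that approximate integration suffices there.

The divisions $X^\circ$ and $X$ may be very different. The next lemma shows that reachability nevertheless carries over from one to the other.

**Lemma 7.** *We have $|\log(\beta_i/\beta_i^\circ)|\le\eta/4$ and $X_i\subseteq W_i$ for all $i$. Moreover, let $\{Y,Y'\}=\{X^\circ,X\}$ and $w\ge4n\eta$. If $i\to j$ is an arc of $\mathcal G(Y,w)$, then $i$ reaches $j$ in $\mathcal G(Y',w/(2n^2))$.*

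Around a cycle, near-ties must be exact. Items can therefore be moved within a class without any loss of efficiency.

**Lemma 8.** *If an arc $i\to j$ lies on a directed cycle of $G$, then $T_{ij}=X_j\cap\{\beta_iv_i=p\}$ satisfies $p(T_{ij})\ge w_2/4$.*

**Lemma 9.** *In polynomial time, we can reassign a set of price at most $2n\delta$ in $X$ to obtain a division $\hat X$ supported by $\beta$ with the following property. For each class $A$ there is a number $t_A\in[-\delta,\delta]$ such that*
$$p(\hat X_i)/B_i=1-\zeta k_i+t_A\qquad\text{for all } i\in A.$$
*The cut points of $\hat X$ are as stated in Theorem* 1(c).

## 6. Extension to Multidimensional Item Spaces

Let $\Theta\subseteq[0,1]^d$ be a union of full-dimensional rational simplices with disjoint interiors, and let every $v_i$ be affine with rational coefficients on each of them. For fixed $d$, buyer-specific polyhedral subdivisions can be overlaid and triangulated in polynomial time, so they are covered too. Linear valuations on a box, the setting proposed for future work by Gao and Kroer, are a special case.

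**Theorem 2.** *For fixed $d$, Theorem* 1(b) *holds in this setting, with running time polynomial in the input size and $\log(1/\epsilon)$. Every bundle is a union of simplices with rational vertices.*

The additional ingredient is a multidimensional version of the symmetric cut.

**Lemma 10.** *Given rationals $\lambda_1,\dots,\lambda_m\ge0$ with sum $1$, a rational simplex can be cut in polynomial time into $m$ parts, each a union of at most $d+1$ rational simplices, so that part $k$ carries exactly the fraction $\lambda_k$ of the integral of every affine function.*

## 7. Summary, Discussion and Future Research

For piecewise polynomial valuations on an interval, accurate equilibria can be found in time almost linear in the number of pieces. Exact fairness and efficiency can be achieved in polynomial time, both there and for piecewise affine valuations in fixed dimension.

These results are theoretical. Algorithm 1 relies on a flow algorithm that is not known to be practical. Its bit complexity is polynomial in $L$ and $\log(1/\epsilon)$, whereas the arithmetic operation count of Gao and Kroer is linear in $\log(1/\epsilon)$. Algorithm 2 needs very high precision, and we have not optimized its exponent. It would be interesting to obtain exact fairness in almost-linear time, and to extend the method to quasilinear utilities.

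# Technical Appendix: Proofs

### Proof of Lemma 1

**Part (a).** Write $p=p_\beta$. Every feasible utility vector $u$ satisfies $\sum_i\beta_iu_i\le p(\Theta)$, and $X$ attains equality. Since $\beta>0$, $X$ is Pareto optimal. A bundle that costs at most $p(X_i)$ gives buyer $i$ utility at most $p(X_i)/\beta_i=v_i(X_i)$, and all items are sold.

**Part (b).** Let $t_i=v_i(X_i)/u_i^*$. First-order optimality of $u^*$ gives $\sum_iB_it_i\le\|B\|_1$. Also,
$$\sum_i\frac{B_i}{t_i}\le\frac{\sum_i\beta_iu_i^*}{1-\epsilon}\le\frac{p(\Theta)}{1-\epsilon}\le(1+4\epsilon)\|B\|_1.$$
Adding the two inequalities, $\sum_iB_i(t_i+1/t_i-2)\le4\epsilon$. Since $t+1/t-2\ge(\log t)^2$ and $B_i\ge1/\Lambda$, the first bound follows. The second follows from the first and $|\log(\beta_iv_i(X_i)/B_i)|\le2\epsilon$. ∎

### Proof of Lemma 2

**Size of the partitions.** Let $N_\nu$ be the number of input pieces below $\nu$. By Fact 2, $p_\nu$ has $O(N_\nu\log N)$ pieces. Let $\nu'$ be a child of $\nu$. On an interval where $p_\nu$ and $p_{\nu'}$ are both polynomials, $\chi(\rho_{\nu'})$ can jump only at a root of a nonzero polynomial $p_{\nu'}-r_k^-p_\nu$. It therefore has $O(N_\nu\ell\log N)$ jumps.

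The numbers $N_\nu$ sum to at most $N$ on each level, and each jump is inherited by $O(\log N)$ ancestors. Hence $\sum_\nu|\Pi_\nu|=O(N\ell\log^3N)$. Every endpoint is a root of a polynomial of degree at most $D$ with $O(\ell)$-bit coefficients. Merging sorted lists from the leaves upward computes all envelopes and partitions in time $N\ell^{O(1)}$. Since $p$ is a polynomial on each cell, suitable $m_a$ with $O(\ell)$ bits are found within the same time.

**The network.** Create a vertex $(\nu,I)$ for each $I\in\Pi_\nu$. For each child $\nu'$ of $\nu$, add an arc from $(\nu,I)$ to the vertex $(\nu',I')$ with $I'\supseteq I$. Its capacity is $2$ and its cost is the value of $-\chi(\rho_{\nu'})$ on $I$. There is exactly one path from cell $a$ to leaf $i$, and it costs $\hat g_i(a)$.

Leaf $i$ demands $B_i$, and a source supplies $\|B\|_1$. The source is joined to cell $a$ by one arc for each linear piece of $c_a$, with the slope as cost and the length as capacity. The unbounded last piece gets capacity $2$. By convexity, this flow problem is (3) up to the constant $\sum_ac_a(0)$. All data scale to integers of $O(\ell)$ bits, so Fact 1 applies. The network is acyclic of depth $O(\log n)$, so a path decomposition yields $x$ in time $N\ell^{O(1)}$.

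**Potentials.** The residual graph of an optimal flow has no negative cycle. Add a new vertex with zero-cost arcs to all others, and let $\pi$ be the distance from it. To compute $\pi$, use Fact 1 to send one unit from the new vertex to every other vertex, with all capacities equal to the number of vertices. Routing along a shortest-path tree has zero reduced cost with respect to $\pi$, so an optimal flow uses only arcs of zero reduced cost. Every vertex is reachable along used arcs, and a graph search recovers $\pi$.

Shift $\pi$ so that it vanishes at the source, and let $h_a$ and $z_i$ be its values at cell $a$ and leaf $i$. Arcs of capacity $2$ are never saturated. The two listed properties are therefore the complementary slackness conditions along paths and on source arcs. The slopes of $c_a$ lie in $[-H,H]$, so $|h_a|\le H$ when $q_a>0$. Each buyer has some $x_{ai}>0$, and $0\le\hat g_i\le H^2$, which gives the range of $z_i$. ∎

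### Proof of Lemma 3

**Part (a).** By (1), $c_a(q)\le q\log(q/m_a)-q+m_a$. Comparing the minimizer $q_a$ with $q=m_ae^{h_a}$ gives
$$c_a(q_a)-h_aq_a\le-m_a(e^{h_a}-1).$$
On cell $a$ we have $z_i-g_i\le z_i-\hat g_i(a)\le h_a$, so $p_{\beta e^z}\le e^{h_a}p$ there. Lemma 2 also gives $\sum_iB_iz_i=\sum_aq_ah_a+\sum_{a,i}\hat g_i(a)x_{ai}$. Therefore
$$f(\beta e^z)-f(\beta)\le\sum_ap(a)(e^{h_a}-1)-\sum_iB_iz_i\le\tau+\sum_a\big[m_a(e^{h_a}-1)-q_ah_a\big]-\sum_{a,i}\hat g_i(a)x_{ai}\le\tau-\Gamma.$$

**Part (b).** The function $q\mapsto\max_{|y|\le H}[qy-m_a(e^y-1)]$ vanishes at $m_a$, and its derivative is $\log(q/m_a)$ clipped to $[-H,H]$. Integrating (1) gives
$$qy-m_a(e^y-1)\le4c_a(q)+2\tau|q-m_a|\qquad(q\ge0,\ |y|\le H).\tag{5}$$
Since $p\le\Lambda^2$, we have $\sum_am_a\le\Lambda^2+1$ and $\sum_a|q_a-m_a|\le\Lambda^2+2$.

Take any $\beta'=\beta e^{z'}\in\mathcal B$. Then $|z_i'|\le3\log\Lambda\le H/2$. The function $y=\max_i(z_i'-g_i)$ satisfies $|y|\le H/2$ and $p_{\beta'}=e^yp$. Hence $z_i'\le y+\min\{g_i,H\}$ pointwise. With $y_a$ the infimum of $y$ on cell $a$, (2) yields $z_i'\le y_a+4\hat g_i(a)+2H\tau$. Multiplying by $x_{ai}$ and summing,
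$$f(\beta)-f(\beta')=\sum_iB_iz_i'-\int_\Theta(e^y-1)p\le\sum_a\big[q_ay_a-p(a)(e^{y_a}-1)\big]+4\sum_{a,i}\hat g_i(a)x_{ai}+2H\tau.$$
Replacing $p(a)$ by $m_a$ changes the right side by at most $\tau$. By (5), it is thus at most $4\Gamma+2\tau(\Lambda^2+2)+\tau+2H\tau$. This is at most $4\Gamma+3\Lambda^2\tau$, because $H<12\log\Lambda$ and $\Lambda\ge16$. ∎

### Proof of Lemma 4

Apply (5) with $q=q_a$ and $y=\pm\sqrt\tau$, taking the sign of $q_a-m_a$. Since $e^y-1-y\le y^2$ for $|y|\le1$,
$$\sqrt\tau\sum_a|q_a-m_a|\le4\Gamma+2\tau(\Lambda^2+2)+\tau(\Lambda^2+1)\le28\Lambda^2\tau.$$
Hence $\sum_a|q_a-p(a)|\le29\Lambda^2\sqrt\tau$.

If $q_a>0$, cut $a$ by bisection into intervals $X_{ai}$, one for each positive $x_{ai}$, whose prices approximate $p(a)x_{ai}/q_a$. Do so with total error at most $\tau$ over all cells. If $q_a=0$, set $X_{a1}=a$. All other $X_{ai}$ are empty. Then
$$\sum_{a,i}|p(X_{ai})-x_{ai}|\le30\Lambda^2\sqrt\tau,$$
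so $X_i=\bigcup_aX_{ai}$ has price at most $B_i+30\Lambda^2\sqrt\tau$.

Let $\omega_{ai}\in[0,1]$ be the infimum of $e^{-g_i}$ on $a$. By (2), $1-\omega_{ai}\le4\hat g_i(a)+2H\tau$. Therefore
$$\beta_iv_i(X_i)\ge\sum_a\omega_{ai}p(X_{ai})\ge B_i-4\Gamma-2H\tau-30\Lambda^2\sqrt\tau\ge B_i-55\Lambda^2\sqrt\tau.$$
Finally, round all cut points down to a dyadic grid so fine that a set of length at most $\tau$ changes owner. Both errors are then at most $56\Lambda^2\sqrt\tau\le\epsilon B_i$. ∎

### Proof of Theorem 1(a)

Raising a coordinate of $\beta$ from $s$ to $t$ increases $f$ by at most $(t-s)(1-B_i/t)$. This is at most $t-s$, and it is nonpositive if $t=1/\Lambda$. By Lemma 3(a), the update $\beta^+$ of $\beta\in\mathcal B$ therefore satisfies
$$f(\beta^+)\le f(\beta)-\Gamma+2\tau.\tag{6}$$

Initially $f\le1$. Since $\Gamma\ge0$ and $2\tau(\lceil4\log(1/\tau)\rceil+1)\le1$, (6) keeps $f\le2$ during the algorithm and for one further update, as long as the iterates stay in $\mathcal B$. They do stay there, because a vector with largest entry $M\ge\Lambda^2$ has $f\ge M/\Lambda-\log M>2$.

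By (6) and Lemma 3(b), $\Delta(\beta^+)\le\frac34\Delta(\beta)+\Lambda^2\tau$. The initial gap is at most $1+2\log\Lambda\le\Lambda$. After Step 2 we thus have $\Delta(\beta)\le\Lambda\tau+4\Lambda^2\tau\le5\Lambda^2\tau$. Applying (6) once more and using $\Delta(\beta^+)\ge0$ gives $\Gamma\le6\Lambda^2\tau$, so Lemma 4 applies. There are $O(\ell)$ rounds, and Lemma 2 bounds the cost of each. ∎

### Proof of Lemma 5

**Part (a).** Fix a segment and buyers $i,j$ who are not parallel on it and whose valuations do not vanish identically there. Their coefficient vectors $a,b$ are linearly independent. Some minor $a_kb_l-a_lb_k$ is therefore nonzero, and hence at least $2^{-O(L)}$ in absolute value. For every real $t$, this minor equals $(a_k-tb_k)b_l-(a_l-tb_l)b_k$. So $Q=v_i-tv_j$ has a coefficient of absolute value at least $2^{-O(L)}$, uniformly in $t$.

Take $t=\beta_j/\beta_i$. At the points that this pair contributes to $Z(\beta,\eta)$, we have $|Q|\le e^\eta-1\le2\eta$. If these points have measure $s>0$, we can greedily select $D+1$ of them at mutual distance at least $s/(2D+2)$. Lagrange interpolation then bounds all coefficients of $Q$ by $O(\eta/s^D)$. Thus $s\le2^{O(L)}\eta^{1/D}$.

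Sum over the at most $n^2N$ choices of pair and segment. Finally, $\beta_iv_i(\Theta)\le2$ implies $p_\beta\le2\Lambda$.

**Part (b).** Write $P=a/b$ with positive integers $a,b\le\Lambda^n$. If $a\ne b$, then $|\log P|\ge1/\max\{a,b\}\ge\Lambda^{-n}$. ∎

### Proof of Lemma 6

Let $b$ be the smallest budget. Choose $\gamma_0>0$ with $n\gamma_0<\Lambda^{-n}$ and $4n\gamma_0+C(2n\gamma_0)^{1/D}\le\delta b/2$. Put $\gamma_k=\gamma_0(4n)^{-k}$ for $0\le k\le n^2N$, and $\epsilon'=\delta b\,\gamma_{n^2N}/10$. These numbers can be taken with polynomially many bits. Use Theorem 1(a) to compute an $\epsilon'$-equilibrium $(\tilde\beta,\tilde X)$, and let $\tilde p=p_{\tilde\beta}$.

**Making near-ties exact.** If $i,j$ are parallel on a segment, call the constant $|\log(\tilde\beta_iv_i/\tilde\beta_jv_j)|$ their *offset* there. There are at most $n^2N$ offsets, and the $n^2N+1$ intervals $(\gamma_k,2n\gamma_k]$ are separated by factors of two. Approximating the offsets therefore identifies a $\gamma=\gamma_k$ such that no offset lies in $(\gamma,2n\gamma]$.

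Form a multigraph on the buyers with an edge for each offset that is at most $\gamma$, and take a spanning forest. Keep $\tilde\beta_i$ at one root of each tree, and define the other $\beta_i$ so that every forest edge becomes an exact tie $\beta_iv_i=\beta_jv_j$ on its segment. Then $\beta$ is rational and $|\log(\beta_i/\tilde\beta_i)|\le n\gamma$.

Every other edge closes a cycle of length at most $n$. The factors $\tilde\beta_i$ cancel around this cycle, so the product $P$ of its ratios has $|\log P|\le n\gamma$. By Lemma 5(b), $P=1$. Hence that edge is an exact tie under $\beta$ as well.

**Repairing the division.** Leave $\theta\in\tilde X_i$ with buyer $i$ if $\beta_iv_i(\theta)=p_\beta(\theta)$. Otherwise move it to the first buyer $j$ attaining the maximum. The resulting division $X$ is supported by $\beta$. It has polynomially many cut points, each rational or a root of some $\beta_iv_i-\beta_jv_j$.

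Consider first the moved points $\theta\in\tilde X_i$ with $\tilde\beta_iv_i<e^{-\gamma}\tilde p$. Since $\sum_i\int_{\tilde X_i}(\tilde p-\tilde\beta_iv_i)\le2\epsilon'$, they have total $\tilde p$-measure at most $4\epsilon'/\gamma$.

At any other moved point, $v_i$ and $v_j$ are positive and $-2n\gamma\le\log(\tilde\beta_jv_j/\tilde\beta_iv_i)\le\gamma$. If $i,j$ were parallel there, their offset would be at most $2n\gamma$ and hence at most $\gamma$. They would then be tied under $\beta$, and the point would not have moved. So the point lies in $Z(\tilde\beta,2n\gamma)$.

Passing from $\tilde p$ to $p_\beta$ changes the price of any set by at most $2(e^{n\gamma}-1)\le4n\gamma$. Altogether,
$$|p_\beta(X_i)-B_i|\le\epsilon'+4\epsilon'/\gamma+C(2n\gamma)^{1/D}+4n\gamma\le\delta b.\qquad∎$$

### Proof of Lemma 7

Both $(\beta^\circ,X^\circ)$ and $(\beta,X)$ are $2n\zeta$-equilibria for $B$. Lemma 1(b) gives $|\log(\beta_i/\beta_i^\circ)|\le8\sqrt{2n\zeta\Lambda}=\eta/4$, and hence $e^{-\eta/4}p^\circ\le p\le e^{\eta/4}p^\circ$. On $X_i$ we get $\beta_i^\circ v_i\ge e^{-\eta/2}p^\circ\ge(1-\eta)p^\circ$. It follows that both $Y=X^\circ$ and $Y=X$ satisfy
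$$Y_k\subseteq W_k,\qquad|p^\circ(Y_k)-B_k|\le\eta\qquad\text{for all } k.$$

Let $R\ni i$ be the set of buyers reachable from $i$ in $\mathcal G(Y',w/(2n^2))$, and suppose that $j\notin R$. The set $W=\bigcup_{k\in R}W_k$ contains the disjoint sets $Y_k$ $(k\in R)$ and $W_i\cap Y_j$. Hence
$$p^\circ(W)\ge\sum_{k\in R}B_k-n\eta+w.$$
On the other hand, no arc leaves $R$, so
$$p^\circ(W)\le\sum_{k\in R}p^\circ(Y_k')+\sum_{k\in R,\,l\notin R}p^\circ(W_k\cap Y_l')<\sum_{k\in R}B_k+n\eta+w/2.$$
Together these contradict $w\ge4n\eta$. ∎

### Proof of Lemma 8

Let $i\to j$ be any arc of $G$. At a point of $W_i\cap X_j\subseteq W_i\cap W_j$ with positive price, we have $|\log(\beta_i^\circ v_i/\beta_j^\circ v_j)|\le2\eta$. By Lemma 7, and because $\beta$ supports $X$, such a point also satisfies
$$e^{-3\eta}\le\frac{\beta_iv_i}{\beta_jv_j}\le1.\tag{7}$$

Call a segment a *witness* for the arc if $i,j$ are parallel on it and it meets $W_i\cap X_j$ in a set of positive price. By Lemma 5(a) and (4), the part of $W_i\cap X_j$ inside witnesses has $p^\circ$-measure at least $w_2-C(2\eta)^{1/D}\ge w_2/2$. On each witness, the quotient in (7) is constant.

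Now take a simple cycle through the given arc, and choose any witness for each of its arcs. In the product of the quotients (7), the entries of $\beta$ cancel. What remains is a product of at most $n$ ratios that lies in $[e^{-3n\eta},1]$. It equals $1$ by (4) and Lemma 5(b). Since no quotient exceeds $1$, each of them equals $1$.

Thus $\beta_iv_i=\beta_jv_j$ on every witness for $i\to j$. This gives $p^\circ(T_{ij})\ge w_2/2$, and so $p(T_{ij})\ge w_2/4$. ∎

### Proof of Lemma 9

**Transfers.** By Lemma 7 with $w=w_1$, each arc of $G^\circ$ can be replaced by a path in $G$. Two buyers $i,j$ in one class are therefore joined by a simple path $i=i_0\to\dots\to i_m=j$ in $G$ all of whose arcs lie on cycles.

To *transfer* an amount $t>0$ from $j$ to $i$, let each $i_{r-1}$ take from $i_r$ a piece of $T_{i_{r-1}i_r}$ of price $t$. This changes only the spending of $i$ and $j$, and the division remains supported by $\beta$. A negative amount is transferred in the opposite direction. All pieces will be chosen pairwise disjoint.

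Let $\xi_j=p(X_j)-B_j'$, so that $|\xi_j|\le\delta B_j$. For each class $A$, put $B(A)=\sum_{k\in A}B_k$. For all distinct $i,j\in A$, transfer $\xi_jB_i/B(A)$ from $j$ to $i$. Buyer $i\in A$ then spends $B_i'+B_it_A$, where $t_A=\sum_{j\in A}\xi_j/B(A)\in[-\delta,\delta]$, as required.

**Keeping the degree bounded.** The number $\xi_j$ may have large algebraic degree, so we split it. The price $p(X_j)$ is a sum of polynomially many terms, each the value of a rational polynomial at one cut point or segment endpoint $\alpha$. Subtract a close rational approximation from each term, and collect what is left of $\xi_j$ in one rational term. This gives $\xi_j=\sum_l\xi_{jl}$ with $\sum_l|\xi_{jl}|\le2\delta B_j$, where each $\xi_{jl}$ lies in a field $\mathbb Q(\alpha)$ of degree at most $D$.

We make the transfers separately for each $\xi_{jl}$. This requires polynomially many pieces, each with a price in one such field. Their total price is at most $n\sum_{j,l}|\xi_{jl}|\le2n\delta\le w_2/8$.

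**Cutting the pieces.** Each $T_{ij}$ that we use is a union of polynomially many intervals and has price at least $w_2/4$, by Lemma 8. Also $p\le2\Lambda$. Using a dyadic grid with polynomially many bits, we can therefore greedily set aside pairwise disjoint *reserves*, one for each piece. A reserve is a union of polynomially many intervals with grid endpoints, each inside the relevant $T_{ij}$ and inside one segment, and its price slightly exceeds the required amount. For a fine enough grid, these excesses and the part of $T_{ij}$ lost to the grid total less than $w_2/8$, so the greedy procedure never runs out.

Within a reserve, take whole intervals until the amount $t$ still needed is less than the price of the next interval $[a,b]$. The prices of these intervals are rational, so $t\in\mathbb Q(\alpha)$.

If $D=1$, then $t$ is rational. We take the subinterval of length $(b-a)t/p([a,b])$ centered at $(a+b)/2$. It has rational endpoints, and its price is $t$ because $p$ is linear on $[a,b]$.

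If $D>1$, we take $[a,c]$ with $p([a,c])=t$. This is a nontrivial polynomial equation of degree at most $D+1$ over $\mathbb Q(\alpha)$, so $c$ has degree at most $D(D+1)$ over $\mathbb Q$. A resultant gives a defining polynomial for $c$ in polynomial time. ∎

### Proof of Theorem 1(b) and (c)

Algorithm 2 runs in polynomial time by Lemmas 6 and 9, and Lemma 9 gives part (c). Put $\lambda_i=p(\hat X_i)/B_i$. Lemma 9 shows that
$$1-\eta/8\le1-2n\zeta\le\lambda_i\le1.$$
Since $\beta$ supports $\hat X$ and $\eta\le\epsilon$, Lemma 1(a) gives Pareto optimality and the equilibrium claim.

We have $\beta_iv_i(\hat X_i)/B_i=\lambda_i$. For envy-freeness we must therefore show that $\beta_iv_i(\hat X_j)/B_j\le\lambda_i$ for all $j\ne i$.

**Case 1: $i$ reaches $j$ in $G^\circ$.** If $i$ and $j$ are in the same class, then $k_i=k_j$ and $\lambda_i=\lambda_j$. Otherwise $k_j\ge k_i+1$, so $\lambda_i-\lambda_j\ge\zeta-2\delta=0$. In both situations,
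$$\beta_iv_i(\hat X_j)/B_j\le p(\hat X_j)/B_j=\lambda_j\le\lambda_i.$$

**Case 2: $i$ does not reach $j$ in $G^\circ$.** Lemma 7 with $Y=X$ and $w=w_0$ shows that $p^\circ(W_i\cap X_j)<w_0$. Hence
$$p(W_i\cap\hat X_j)\le e^{\eta/4}w_0+2n\delta\le\tfrac32w_0\le\tfrac38B_j\le\tfrac12p(\hat X_j).$$
Outside $W_i$ we have $\beta_iv_i\le e^{\eta/2}(1-\eta)p\le(1-\eta/4)p$. At least half of the price of $\hat X_j$ lies there, so
$$\beta_iv_i(\hat X_j)/B_j\le(1-\eta/8)\lambda_j\le1-\eta/8\le\lambda_i.$$

Thus $\hat X$ is envy-free. Summing $v_i(\hat X_j)\le B_jv_i(\hat X_i)/B_i$ over $j$ gives proportionality. ∎

### Proof of Lemma 10

Let the simplex have vertices $y_0,\dots,y_d$ and centroid $c$. Cut the line segment from $c$ to $y_1$ in the proportions $\lambda_k$, and take the convex hull of each part with $y_2,\dots,y_d$. This splits $S=\operatorname{conv}(c,y_1,\dots,y_d)$ into rational simplices $S_k$ with those volume proportions.

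Let $\phi$ be the affine map that permutes $y_0,\dots,y_d$ cyclically. It preserves volume, its only fixed point is $c$, and the sets $\phi^r(S)$, $0\le r\le d$, tile the simplex. Let part $k$ be $\bigcup_r\phi^r(S_k)$. It has volume fraction $\lambda_k$. It is invariant under $\phi$, so its centroid is $c$ when $\lambda_k>0$. The claim follows because the integral of an affine function is the volume times its value at the centroid. ∎

### Proof of Theorem 2

We take the input simplices as segments, let $N$ be $n$ times their number, and set $D=1$. For fixed $d$, an arrangement of polynomially many rational hyperplanes can be built and triangulated in polynomial time, and affine functions can be integrated exactly over the resulting simplices. The preceding proofs use the geometry of the interval in four places, which we replace as follows.

**Lemma 2.** In each input simplex, triangulate the arrangement of the proper hyperplanes among $\{\beta_iv_i=r\beta_jv_j\}$, for $r\in\{1,r_0^-,\dots,r_J^-\}$. Use the resulting simplices as cells. In the interior of each cell, $p$ is affine and all $\hat g_i$ are constant. Join each cell directly to each buyer at cost $\hat g_i(a)$. This network has polynomial size and represents (3).

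**Lemma 4.** Split each cell in the proportions $x_{ai}/q_a$ by Lemma 10. No rounding is needed.

**Lemma 5(a).** Suppose the affine function $Q$ has a coefficient of absolute value at least $c_0=2^{-O(L)}$. If a nonconstant coefficient has absolute value at least $c_0/(2d)$, then $\{|Q|\le2\eta\}\cap[0,1]^d$ has volume at most $8d\eta/c_0$. Otherwise $|Q|\ge c_0/2$ on the cube. The set is then empty unless $\eta\ge c_0/4$, in which case the same bound is trivial.

**Lemma 9.** All transfer amounts are now rational. Triangulate a common refinement of the input simplices and the sets $T_{ij}$. Greedily allot rational fractions of these simplices to the required pieces. This is possible because the pieces have total price at most $w_2/8$, while each $T_{ij}$ used has price at least $w_2/4$. Then apply Lemma 10 once to each simplex.

The remaining sets in Lemma 6 and Algorithm 2 are cut out by polynomially many rational hyperplanes. Only a constant number of these polyhedral constructions are nested, so all sizes and bit lengths remain polynomial. The rest of the proof of Theorem 1(b) applies unchanged. ∎
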